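\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\str#1{\mathbf{#1}}
\def\fam#1{\vec{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\rk}{rk}

\title{Indivisibility from EPPA and the Ramsey property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By dismantling finite sets of types, we show that the El-Zahar--Sauer
criterion for indivisibility does not need free amalgamation. It holds for
every homogeneous structure in a finite binary language that has EPPA and
infinite primitive typesets, and for every homogeneous edge-coloured complete
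graph whose ordered age is a Ramsey class. If such a structure is finitely
bounded, then its vertices have finite big Ramsey degree.
\end{abstract}

\section{Introduction}

All structures in this paper are relational, and their language is finite and
binary. One may think of complete digraphs whose edges are coloured by finitely
many colours. Throughout, $\str K$ is a countably infinite structure which is
\emph{homogeneous} (every isomorphism between finite substructures extends to
an automorphism) and whose group $G=\Aut(\str K)$ is transitive on the vertex
set $K$. The \emph{big Ramsey degree of a vertex} in $\str K$, written
$d(\str K)$, is the least $l\in\mathbb N\cup\{\infty\}$ such that every
colouring of $K$ by finitely many colours takes at most $l$ values on some copy
of $\str K$. If $d(\str K)=1$, then $\str K$ is \emph{indivisible}.

We use the terminology of Sauer~\cite{Sauer2020}. For a finite set
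$A\subseteq K$, let $G_A$ be its pointwise stabiliser. A \emph{typeset over
$A$} is an orbit of $G_A$ on $K\setminus A$. The \emph{rank} $\rk(P)$ of a
typeset $P$ is its age, that is, the class of finite structures that embed into
$P$. The ranks of all typesets form a poset $\mathfrak R(\str K)$ under
inclusion. We call $\str K$ \emph{hereditarily primitive} if, for every finite
$A$, every typeset over $A$ is infinite and $G_A$ acts on it primitively. We
call $\str K$ \emph{order-free} if, for every finite $A$, no typeset over $A$
carries a nonempty $G_A$-invariant strict partial order. This is automatic when
all relations are symmetric, because $G_A$ can then swap any two vertices of a
typeset.

Recall that $\str K$ has the \emph{extension property for partial
automorphisms} (EPPA) if every finite $\str A\subseteq\str K$ lies in a finite
$\str B\subseteq\str K$ such that all partial automorphisms of $\str A$ extend
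to automorphisms of $\str B$. The \emph{ordered age} of $\str K$ consists of
the members of $\Age(\str K)$ equipped with arbitrary linear orders. It is a
\emph{Ramsey class} if for any two members $\str A,\str B$ there is a member
$\str C$ such that every $2$-colouring of the copies of $\str A$ in $\str C$ is
constant inside some copy of $\str B$.

Our main result derives an infinite partition theorem from either of these two
properties of finite structures.

\begin{theorem}\label{thm:main}
Let $\str K$ be a countably infinite vertex-transitive homogeneous structure in
a finite binary language. Assume that one of the following holds.
\begin{enumerate}
\item[\upshape(E)] $\str K$ has EPPA and is hereditarily primitive.
\item[\upshape(R)] The ordered age of $\str K$ is a Ramsey class and $\str K$
is order-free.
\end{enumerate}
Then $d(\str K)$ is at least the width of $\mathfrak R(\str K)$ and at most the
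number of maximal chains in $\mathfrak R(\str K)$. In particular, $\str K$ is
indivisible if and only if its ranks are linearly ordered by inclusion.
\end{theorem}

The theorem asks for no description of the forbidden substructures and for no
procedure that completes partial structures. Infinitely many constraints and
infinitely many ranks are allowed.

Komj\'ath and R\"odl~\cite{KomjathRodl} proved that the triangle-free Henson
graph is indivisible, and El-Zahar and Sauer~\cite{EZS1989} treated the other
Henson graphs. The criterion in terms of ranks was found by El-Zahar and Sauer
for Henson digraphs~\cite{EZS1993,EZS2005}, and it is known for all binary free
amalgamation structures; see~\cite{Sauer2003,Sauer2020}. These satisfy (R).
Without free amalgamation, indivisibility is known for structures with a single
rank~\cite{Sauer2020}, for those with the property SDAP$^+$~\cite{CDP}, and for
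Urysohn spaces with finitely many distances~\cite{NVTSauer,Sauer2012}. The case
of the distances $\{1,\dots,\delta\}$, due to Nguyen Van Th\'e and Sauer,
completed the proof that the Urysohn sphere is oscillation stable. Balko,
Chodounsk\'y, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Vena~\cite{Balko}
bounded the big Ramsey degrees of structures whose completion problem is
governed by cycles, with the aim of carrying the finite theory
of~\cite{HubickaNesetril} over to countable structures. For colourings of
vertices, Theorem~\ref{thm:main} uses only the conclusion of the finite theory,
however it was obtained. Here are some consequences.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{C1} If $\str K$ satisfies {\upshape(E)} or {\upshape(R)} and is
finitely bounded, then $d(\str K)$ is finite.
\item\label{C2} The metric space of an infinite primitive metrically
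homogeneous graph of finite diameter from Cherlin's catalogue is indivisible if
and only if its ranks form a chain.
\item\label{C3} Let $\delta\geq2$ and $3\leq n\leq\infty$. The generic metric
space with distances in $\{1,\dots,\delta\}$, whose finite subspaces have no
$n$ points pairwise at distance $1$, is indivisible.
\item\label{C4} In the generic metric space with distances in $\{1,2,3,4\}$ and
without the triangles $111$, $122$ and $444$, the big Ramsey degree of a vertex
is $2$.
\end{enumerate}
\end{corollary}

Here \emph{finitely bounded} means that the minimal structures outside
$\Age(\str K)$ have at most $b$ vertices for some $b$. A rank is then
determined by its members with at most $b$ vertices, which gives~\ref{C1}. The
spaces in~\ref{C2} satisfy (R) by~\cite{Aranda}, and they include those
in~\ref{C3} and~\ref{C4}. In~\ref{C3}, consider a typeset whose vertices have
distance $f(a)$ from each $a\in A$, and let $c$ be the largest size of a unit
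clique in $f^{-1}(1)$. Its rank consists of the spaces of diameter at most
$\min(\delta,2\min f)$ with no unit clique of size $n-c$. Since $c>0$ only if
$\min f=1$, the ranks form a chain. The space in~\ref{C4} has parameters
$(\delta,K_1,K_2,C_0,C_1)=(4,3,4,12,13)$. Its ranks arise by restricting the
distances to $\{1,2,3,4\}$, $\{1,2,3\}$, $\{2,3,4\}$, $\{2,3\}$ or $\{2\}$, so
they form a poset of width $2$ with two maximal chains.

As in the work of El-Zahar and Sauer, we build a copy of $\str K$ while keeping
a typeset in reserve for each kind of future vertex. When the rank of one of
these typesets has to drop, the colouring dictates where it must go. Free
amalgamation lets this happen without disturbing the other typesets. In general
they are dragged down with it, to places where we have no control of the
colours. The new ingredient is Lemma~\ref{lem:fold}, which implies that the
drops can always be scheduled one at a time. It is modelled on the link between
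dismantlable graphs and the connectivity of spaces of homomorphisms, due to
Brightwell and Winkler~\cite{BrightwellWinkler}.

The result falls short of a bound on all big Ramsey degrees: we do not prove
the analogue of~\ref{C1} for substructures with two or more vertices. Nor do we
cover the imprimitive spaces of~\cite{Sauer2012}.

\section{Preliminaries}\label{sec:prelim}

Substructures are induced, and we identify them with their vertex sets. Since
the language is finite, there are finitely many typesets over each finite set.
Since it is binary, we have the following two facts, which we use freely.
\begin{itemize}
\item An isomorphism between finite subsets of $K\setminus A$ that keeps every
vertex in its typeset over $A$ extends to an element of $G_A$.
\item A nonempty intersection of typesets over $A$ and over $B$ is a typeset
over $A\cup B$. In particular, a typeset contained in a typeset over $A$ is a
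typeset over a superset of $A$.
\end{itemize}

Suppose that all typesets are infinite. Then $\Age(\str K)$ has strong
(disjoint) amalgamation, and by compactness so does the class of countable
structures that embed into $\str K$. Moreover, \emph{Neumann's lemma} holds:
for finite $A,B,C\subseteq K$ there is $g\in G_A$ with $g(B)\cap C\subseteq A$.

Let $S$ be a finite set of labels. An \emph{$S$-family over $A$} is a tuple
$\fam P=(P_s)_{s\in S}$ of typesets over $A$, with repetitions allowed. An
$S$-family $\fam Q$ \emph{refines} $\fam P$ if $Q_s\subseteq P_s$ for all $s$.
An \emph{$S$-labelled structure} is a structure $\str F$ with a map
$\lambda\colon F\to S$. Its \emph{realisations} in $\fam P$ are the embeddings
$f\colon\str F\to\str K$ with $f(x)\in P_{\lambda(x)}$ for all $x$. The
\emph{age} $\Age(\fam P)$ is the class of finite $S$-labelled structures that
have a realisation in $\fam P$. For such a class $\mathcal C$ and $t\in S$, we
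write $\mathcal C_t$ for the class of its members all of whose labels equal
$t$. Thus $\Age(\fam P)_t=\rk(P_t)$.

By Neumann's lemma, $\Age(\fam P)$ has the joint embedding property, so it is
the age of a countable labelled structure. Every countable labelled structure
whose age is contained in $\Age(\fam P)$ has a realisation in $\fam P$, which
can be built one vertex at a time.

We need only the following consequence of EPPA or of the Ramsey property for
the upper bound.

\begin{definition}
Let $A,F\subseteq K$ be finite and disjoint, and let $W\subseteq K\setminus A$.
A vertex $w\in W$ is \emph{served} in $W$ if its typeset $P$ over $A$ meets $F$
and for every $x\in F\cap P$ there is $g\in G_A$ with $g(x)=w$ and
$g(F)\subseteq W$. We call $\str K$ \emph{locally regular} if, for all such $A$
and $F\neq\emptyset$, there is a nonempty finite $W$ all of whose vertices are
served in $W$.
\end{definition}

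For the lower bound we need the typesets to be \emph{age indivisible}: in every
finite partition of a typeset, some part has the same age as the whole typeset.
To verify these properties we use the following results.

\begin{theorem}[\cite{Nesetril2005,KPT,BPT}]\label{thm:kpt}
Suppose that the ordered age of $\str K$ is a Ramsey class. Then all typesets
are infinite, and there is a linear order $<$ on $K$ such that $(\str K,<)$ is
homogeneous and its age is the ordered age of $\str K$. Every continuous action
of an open subgroup of $\Aut(\str K,<)$ on a nonempty compact Hausdorff space
has a fixed point.
\end{theorem}

\begin{theorem}[\cite{KechrisRosendal}]\label{thm:kr}
If $\str K$ has EPPA, then $G$ contains an increasing chain of compact
subgroups with dense union. Consequently every open subgroup of $G$ is
amenable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{JahelTsankov}}]\label{thm:jt}
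Let $\str M$ be a vertex-transitive $\omega$-categorical structure all of whose
typesets are infinite. Assume that every open subgroup of $\Aut(\str M)$
contains the pointwise stabiliser of a finite set as a subgroup of finite
index. Then, for finite $I$, every extreme $\Aut(\str M)$-invariant probability
measure on $I^M$ is a product measure $\mu^M$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Up to and including Proposition~\ref{prop:embed}, we assume that $\str K$ is
hereditarily primitive and locally regular. We first dismantle sets of
typesets, then use this to construct copies of $\str K$, and finally return to
(E) and (R). The first lemma is a standard consequence of primitivity and does
not use local regularity.

\begin{lemma}\label{lem:path}
Let $A,W\subseteq K$ be finite and disjoint, with $W\neq\emptyset$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{gen} The groups $G_{A\cup W\setminus\{w\}}$, $w\in W$, generate
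$G_A$.
\item\label{walk} Let $g\in G_A$ and let $B$ be a finite set disjoint from
$W\cup g(W)$. There are $g_0,\dots,g_n\in G_A$ such that $g_0$ is the identity
on $W$, $g_n$ agrees with $g$ on $W$, consecutive maps differ in at most one
vertex of $W$, and every $g_i(W)$ is disjoint from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove~\ref{gen} by induction on $|W|$. The case $|W|=1$ is trivial.
Otherwise pick distinct $u,v\in W$. By induction, the generated group contains
$G_{A\cup\{u\}}$ and $G_{A\cup\{v\}}$. The latter is a maximal subgroup of
$G_A$ by primitivity. It does not contain the former, since the typeset of $v$
over $A\cup\{u\}$ is infinite.

For~\ref{walk}, write $g=h_1\cdots h_n$ with factors from the groups
in~\ref{gen}, and put $g_i'=h_1\cdots h_i$. By Neumann's lemma, some
$h\in G_{A\cup W\cup g(W)}$ moves $\bigcup_i g'_i(W)$ off $B$. Take
$g_i=hg_i'$.
\end{proof}

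\paragraph{Dismantling.}
Fix an $S$-family $\fam P$ over $A$, a finite set $B\supseteq A$ and a possibly
empty set $T\subseteq S$. Fix also a $T$-family $(Q_s)_{s\in T}$ over $B$ that
refines $(P_s)_{s\in T}$ and has the same age. A \emph{letter of sort $s$} is a
pair $(s,Q)$, where $Q\subseteq P_s$ is a typeset over $B$, and $Q=Q_s$ if
$s\in T$. Let $\Sigma$ be the finite set of all letters. Their second
coordinates form a $\Sigma$-family over $B$, and we call the members of its age
\emph{admissible}. For $\Gamma\subseteq\Sigma$, a \emph{$\Gamma$-lift} of
$\str F\in\Age(\fam P)$ is an admissible labelling of $\str F$ by letters from
$\Gamma$ in which every vertex with label $s$ receives a letter of sort $s$.

Every $\str F\in\Age(\fam P)$ has a $\Sigma$-lift. Indeed, let $F_T$ be the set
of its vertices with labels in $T$. Realise $F_T$ in $(Q_s)_{s\in T}$, extend
this to a realisation $f$ of $\str F$ in $\fam P$, and move the remaining
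vertices off $B$ by Neumann's lemma over $A\cup f(F_T)$.

A set $\Gamma\subseteq\Sigma$ is a \emph{retract} if there is a sort-preserving
map $\rho\colon\Sigma\to\Gamma$ which is the identity on $\Gamma$ and sends
admissible labellings to admissible labellings. In that case every member of
$\Age(\fam P)$ has a $\Gamma$-lift. Let $\alpha,\beta\in\Gamma$ be distinct
letters of the same sort. We say that $\beta$ \emph{dominates} $\alpha$ in
$\Gamma$ if every admissible $\Gamma$-labelled structure stays admissible when
the label of one vertex is changed from $\alpha$ to $\beta$.

\begin{lemma}\label{lem:fold}
There are retracts $\Sigma=\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_m$
such that $\Gamma_{i+1}$ arises from $\Gamma_i$ by deleting one letter
dominated in $\Gamma_i$, and $\Gamma_m$ has exactly one letter of each sort.
The $S$-family given by $\Gamma_m$ has the same age as $\fam P$.
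\end{lemma}

\begin{proof}
The last sentence holds because every member of $\Age(\fam P)$ has a
$\Gamma_m$-lift. If $\beta$ dominates $\alpha$ in a retract $\Gamma$, then
$\Gamma\setminus\{\alpha\}$ is a retract, since the occurrences of $\alpha$ can
be changed to $\beta$ one by one. So suppose, for contradiction, that a retract
$\Gamma$ with retraction $\rho$ has two letters of the same sort and no
dominated letter.

By joint embedding, there is an admissible $\Gamma$-labelled structure $\str F$
that uses every letter of $\Gamma$ and has the following property: for all
distinct $\alpha,\beta\in\Gamma$ of the same sort, some vertex labelled
$\alpha$ cannot be relabelled $\beta$ without losing admissibility. We identify
$\str F$ with one of its realisations. We claim that there is a nonempty
admissible $\Gamma$-labelled structure $\str W$ such that
\begin{equation}\tag{$*$}\label{star}
\parbox{0.82\textwidth}{whenever $x\in F$ and $w\in W$ have the same letter,
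some label-preserving embedding $\str F\to\str W$ sends $x$ to $w$.}
\end{equation}
Apply local regularity to $B$ and $F$ to get a set $W_0$. For $w\in W_0$, let
$\Gamma(w)\neq\emptyset$ be the set of letters in $\Gamma$ whose typeset
contains $w$. Treat the vertices $w\in W_0$ in turn, and replace $w$ by
distinct vertices $w_\gamma$, $\gamma\in\Gamma(w)$, taken from the typeset of
$w$ over $B$ and all the other current vertices. Label $w_\gamma$ by $\gamma$,
and call the result $\str W$. Any choice of one vertex $w_\gamma$ for each $w$
gives a copy of $W_0$. If $x\in F$ has letter $\gamma\in\Gamma(w)$, take
$g\in G_B$ with $g(x)=w$ and $g(F)\subseteq W_0$, and send each $y\in F$ with
letter $\gamma'$ to $g(y)_{\gamma'}$. This proves~\eqref{star}.

Let $\kappa$ be the labelling of $\str W$. It uses every letter of $\Gamma$.
Keeping only the sorts, we regard $\str W$ as a member of $\Age(\fam P)$ with
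the $\Gamma$-lift $\kappa$. By~\eqref{star}, no $\Gamma$-lift of $\str W$
differs from $\kappa$ in exactly one vertex.

It follows that $\kappa$ is the only $\Gamma$-lift. To see this, let $\kappa'$
be any $\Gamma$-lift, and let $f,f'$ be realisations of $\kappa,\kappa'$. The
two lifts agree on $W_T$, so after applying an element of $G_B$ we may assume
that $f$ and $f'$ agree on $W_T$. Then $f'=gf$ for some
$g\in G_{A\cup f(W_T)}$. Apply Lemma~\ref{lem:path}\ref{walk} to the sets
$A\cup f(W_T)$ and $f(W\setminus W_T)$. We obtain realisations
$f=f_0,\dots,f_n=f'$ of $\str W$ in $\fam P$ which avoid $B$ and agree on
$W_T$, such that consecutive ones differ in at most one vertex. The typesets
over $B$ of the vertices $f_i(w)$ define a $\Sigma$-lift $\kappa_i$. Then
$\kappa=\rho\kappa_0,\dots,\rho\kappa_n=\kappa'$ are $\Gamma$-lifts, and
consecutive ones differ in at most one vertex. Hence they all equal $\kappa$.

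Finally, choose $w,w'\in W$ whose letters are distinct and of the same sort. By
Neumann's lemma there is $h\in G_A$ with $hf(w')=f(w)$ and
$hf(W)\cap f(W)=\{f(w)\}$. The union $f(W)\cup hf(W)$, labelled by sorts, is a
member of $\Age(\fam P)$, so it has a $\Gamma$-lift. This lift equals $\kappa$
on both copies of $\str W$. Their common vertex therefore receives both
$\kappa(w)$ and $\kappa(w')$, a contradiction.
\end{proof}

The next two lemmas replace free amalgamation. The first splits a change of age
into steps that affect one rank each. The second carries out a step inside a
prescribed typeset.

\begin{lemma}\label{lem:chain}
Let $\fam Q$ refine the $S$-family $\fam P$. There are ages of $S$-families
\[
\Age(\fam P)=\mathcal C^0\supseteq\mathcal C^1\supseteq\dots\supseteq
\mathcal C^m=\Age(\fam Q)
\]
such that for each $i<m$ we have $\mathcal C^i_s=\mathcal C^{i+1}_s$ for all
but at most one $s\in S$.
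\end{lemma}

\begin{proof}
Let $\fam P$ be over $A$ and $\fam Q$ over $B\supseteq A$. Apply
Lemma~\ref{lem:fold} with $T=\emptyset$, and view $\fam Q$ as a choice of one
letter of each sort. Follow the deletions. Whenever a chosen letter is deleted,
replace it by a letter that dominates it. This changes one member of the
family. All chosen letters lie in the current retract, so by domination the age
can only grow. We end with the family given by $\Gamma_m$, whose age is
$\Age(\fam P)$. List the ages in reverse order.
\end{proof}

\begin{lemma}\label{lem:refine}
Let $\fam P$ be an $S$-family and let $\mathcal C\subseteq\Age(\fam P)$ be the
age of an $S$-family. Let $t\in S$ and let $Q\subseteq P_t$ be a typeset with
$\mathcal C_t\subseteq\rk(Q)$. Then $\fam P$ has a refinement $\fam P'$ with
age $\mathcal C$ and with $P'_t\subseteq Q$. In particular, every typeset
contains typesets of all smaller ranks.
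\end{lemma}

\begin{proof}
Let $\fam P$ be over $A$, let $Q$ be over $A'\supseteq A$, and let
$\mathcal C=\Age(\fam R)$ with $\fam R$ over $D$. Let $\str M$ be a countable
labelled structure with age $\mathcal C$, and let $M_s$ be the set of its
vertices labelled $s$. Realisations of $\str M$ in $\fam P$, of $\str M$ in
$\fam R$, and of $M_t$ in $Q$ define structures on the disjoint unions
$A\sqcup M$, $D\sqcup M$ and $A'\sqcup M_t$. The first and the third agree on
$A\sqcup M_t$. Strongly amalgamate the first two over $M$, and then strongly
amalgamate the result with the third over $A\sqcup M_t$. Embed the amalgam into
$\str K$ by a map that fixes $A'$, and identify $D$ and $M$ with their images.

Now each $M_s$ lies in a single typeset $P''_s$ over $A\cup D$. The family
$\fam P''$ realises $\str M$ and refines both $\fam P$ and an automorphic image
of $\fam R$. So its age is $\mathcal C$. Moreover, $M_t$ lies in a single
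typeset $Q_t\subseteq Q\cap P''_t$ over $A'\cup D$, and
$\rk(Q_t)=\mathcal C_t=\rk(P''_t)$. Apply Lemma~\ref{lem:fold} to $\fam P''$
with $B=A'\cup D$ and $T=\{t\}$. The last retract gives $\fam P'$. The final
assertion is the case $S=\{t\}$, $Q=P_t$.
\end{proof}

\paragraph{Constructing copies.}
A set $\mathcal G$ of typesets is \emph{closed} if every $P\in\mathcal G$
satisfies the following conditions.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Every typeset $Q\subseteq P$ with $\rk(Q)=\rk(P)$ belongs to
$\mathcal G$.
\item\label{G2} For every rank $\mathcal A\subseteq\rk(P)$, some typeset
$Q\subseteq P$ of rank $\mathcal A$ belongs to $\mathcal G$.
\end{enumerate}

\begin{proposition}\label{prop:embed}
Let $\mathcal G$ be a closed set that contains a typeset of rank
$\Age(\str K)$. If $Y\subseteq K$ meets every member of $\mathcal G$, then $Y$
contains a copy of $\str K$.
\end{proposition}

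\begin{proof}
Enumerate $K=\{v_0,v_1,\dots\}$ and put $V_n=\{v_0,\dots,v_{n-1}\}$. Let $S_n$
be the set of typesets over $V_n$, and let $\fam S_n=(s)_{s\in S_n}$. We
construct $y_0,y_1,\ldots\in Y$ and $S_n$-families $\fam P^n$ such that:
\begin{enumerate}[label=(\arabic*)]
\item\label{I1} for all $s\in S_n$, $v\in s$ and $y\in P^n_s$, the map given by
$v_i\mapsto y_i$ for $i<n$ and $v\mapsto y$ is an isomorphism;
\item\label{I2} $\Age(\fam P^n)=\Age(\fam S_n)$, and all members of $\fam P^n$
belong to $\mathcal G$.
\end{enumerate}
Then $v_i\mapsto y_i$ is the required embedding. For $\fam P^0$ take a member
of $\mathcal G$ of rank $\Age(\str K)$.

Suppose that $\fam P^n$ is given. For $s\in S_{n+1}$, let $\bar s\in S_n$ be
the typeset containing $s$. The $S_{n+1}$-families $(P^n_{\bar s})_s$ and
$(\bar s)_s$ have the same age, and $\fam S_{n+1}$ refines the second one. Let
$\mathcal C^0\supseteq\dots\supseteq\mathcal C^m$ be the ages that
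Lemma~\ref{lem:chain} gives for this refinement.

Starting from $(P^n_{\bar s})_s$, we pass through these ages by successive
refinements with members in $\mathcal G$. Suppose that the current family
$\fam P$ has age $\mathcal C^i$, and choose $t$ with
$\mathcal C^i_s=\mathcal C^{i+1}_s$ for all $s\neq t$. By~\ref{G2}, there is
$Q\subseteq P_t$ in $\mathcal G$ of rank $\mathcal C^{i+1}_t$.
Lemma~\ref{lem:refine} gives a refinement $\fam P'$ with age $\mathcal C^{i+1}$
and $P'_t\subseteq Q$. We have $\rk(P'_t)=\rk(Q)$ and $\rk(P'_s)=\rk(P_s)$ for
$s\neq t$, so all members of $\fam P'$ belong to $\mathcal G$ by~\ref{G1}. In
the end we obtain a family $\fam P$, over some set $A$, with age
$\Age(\fam S_{n+1})$ and with members in $\mathcal G$.

It remains to choose $y_n$ without lowering this age. For finite
$F\subseteq K\setminus V_{n+1}$, the typeset of $v_n$ over $V_n\cup F$ is
infinite, and it shrinks as $F$ grows. Since $S_{n+1}$ is finite, some
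$r\in S_{n+1}$ meets all of these typesets. Choose $y_n\in P_r\cap Y$. Let
$P^{n+1}_s$ consist of those $y\in P_s\setminus\{y_n\}$ for which the pair
$(y_n,y)$ is isomorphic to $(v_n,v)$, where $v\in s$. As $v_n\in\bar r$,
condition~\ref{I1} holds.

Consider a member of $\Age(\fam S_{n+1})$, realised as a set
$F\subseteq K\setminus V_{n+1}$. Take $u\in r$ in the typeset of $v_n$ over
$V_n\cup F$. Then $F\cup\{u\}$ has a realisation $f$ in $\fam P$. After
applying an element of $G_A$, we have $f(u)=y_n$, and so $f(x)\in P^{n+1}_s$
whenever $x\in F\cap s$. Thus the sets $P^{n+1}_s$ are nonempty, they are
typesets over $A\cup\{y_n\}$, and they form a family with the same age as
$\fam P$. They belong to $\mathcal G$ by~\ref{G1}, which gives~\ref{I2}.
\end{proof}

We can now prove the two bounds, under the hypotheses that they actually use.
The recursion in~\ref{upper} is a form of the game of~\cite{EZS2005}. For width
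two, \ref{lower} is due to Sauer~\cite[Theorem~2.2]{Sauer2020}.

\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{upper} If $\str K$ is hereditarily primitive and locally regular,
then $d(\str K)$ is at most the number of maximal chains in
$\mathfrak R(\str K)$.
\item\label{lower} If all typesets of $\str K$ are infinite and age
indivisible, then $d(\str K)$ is at least the width of $\mathfrak R(\str K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{upper} Let the number $m$ of maximal chains be finite, and let
$\chi\colon K\to I$ with $m<|I|<\infty$. It suffices to find a copy of $\str K$
that misses a colour, since the argument can then be repeated in that copy.

For $i\in I$ we define by transfinite recursion when a typeset $P$
\emph{forces} $i$. It forces $i$ at stage $0$ if $\chi$ is constantly $i$ on
$P$. It forces $i$ at stage $\xi>0$, with \emph{witness} $\mathcal A$, if
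$\mathcal A\subseteq\rk(P)$ is a rank and every typeset $Q\subseteq P$ of rank
$\mathcal A$ contains a typeset of rank $\mathcal A$ that forces $i$ at a stage
below $\xi$. Note that the same stage and witness then work for every typeset
$P'\subseteq P$ with $\mathcal A\subseteq\rk(P')$. Also, by induction on the
stage and Lemma~\ref{lem:refine}, a typeset that forces $i$ contains a vertex
of colour $i$.

Let $\mathcal G_i$ consist of the typesets $P$ that contain no typeset of rank
$\rk(P)$ forcing $i$. Clearly $\mathcal G_i$ satisfies~\ref{G1}. If~\ref{G2}
failed for $P\in\mathcal G_i$ and $\mathcal A$, then $P$ would force $i$ with
witness $\mathcal A$. So $\mathcal G_i$ is closed, and each of its members has
a vertex whose colour is not $i$. If some $\mathcal G_i$ contains a typeset of
rank $\Age(\str K)$, we are done by Proposition~\ref{prop:embed}. Otherwise,
starting from $K$ and shrinking once for each colour, we find a typeset of rank
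$\Age(\str K)$ that forces all colours. This contradicts the following claim.

\smallskip
\emph{If $P$ forces every colour in a nonempty set $J\subseteq I$, then the
poset of ranks contained in $\rk(P)$ has at least $|J|$ maximal chains.}
\smallskip

We use induction on the natural (Hessenberg) sum of the stages. The case
$|J|=1$ is trivial. If $|J|\geq2$, then $P$ is not monochromatic, so every
$i\in J$ is forced at a positive stage, with some witness $\mathcal A_i$. Let
$\mathcal B_1,\dots,\mathcal B_q$ be the distinct maximal ranks among these
witnesses. Partition $J$ into sets $J_1,\dots,J_q$ so that
$\mathcal A_i\subseteq\mathcal B_j$ for $i\in J_j$. Each $J_j$ contains a
colour $i_j$ with $\mathcal A_{i_j}=\mathcal B_j$.

By Lemma~\ref{lem:refine} and the definition of forcing, $P$ contains a typeset
$Q_j$ of rank $\mathcal B_j$ that forces $i_j$ at an earlier stage. It forces
the other colours of $J_j$ at the same stages as $P$. By induction, the poset
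of ranks contained in $\mathcal B_j$ has at least $|J_j|$ maximal chains.
Extend each of them to a maximal chain of ranks contained in $\rk(P)$. For
fixed $j$ the extensions are distinct. For different $j$ they are distinct too,
because the ranks $\mathcal B_j$ are pairwise incomparable. This proves the
claim.

\smallskip
\ref{lower} Let $\mathcal A_1,\dots,\mathcal A_l$ be pairwise incomparable
ranks, and let $V_n$ be the initial segments of an enumeration of $K$. For
$x\in K$, the ranks of the typesets of $x$ over the sets $V_n\not\ni x$ form a
chain, which contains at most one $\mathcal A_i$. Give $x$ the colour $i$ if it
contains $\mathcal A_i$, and the colour $1$ if it contains none.

Let $e\colon\str K\to\str K$ be an embedding and let $P$ be a typeset of rank
$\mathcal A_i$, say over $A$. By homogeneity, $e(P)$ lies in a typeset $P'$
over $e(A)$ of rank $\mathcal A_i$. Choose $n$ with $e(A)\subseteq V_n$. By age
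indivisibility, there is a typeset $Q$ over $V_n$ such that $Q\cap e(P)$ has
age $\mathcal A_i$. Since $Q\subseteq P'$, we get $\rk(Q)=\mathcal A_i$. Hence
the colour $i$ occurs in $e(K)$, and $d(\str K)\geq l$.
\end{proof}

\paragraph{Verifying the hypotheses.}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} and the next
proposition.

\begin{proposition}
If $\str K$ satisfies {\upshape(E)} or {\upshape(R)}, then it is hereditarily
primitive and locally regular, and its typesets are age indivisible.
\end{proposition}

\begin{proof}
Assume (E). Given $A$ and $F$, let $\str C\subseteq\str K$ be a finite
structure in which all partial automorphisms of $A\cup F$ extend. Let $H$ be
the group of automorphisms of $\str C$ that fix $A$ pointwise, and put
$W=\bigcup_{h\in H}h(F)$. If $w=h(y)$ with $y\in F$, and $x\in F$ lies in the
same typeset over $A$ as $w$, then $h'(x)=y$ for some $h'\in H$. Any extension
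of $hh'$ to $\str K$ sends $x$ to $w$ and $F$ into $W$. So $\str K$ is locally
regular.

Let $P$ be a typeset over $A$ and let $\str P$ be the structure induced on it.
Then $\str P$ is homogeneous, and $G_A$ induces a dense subgroup of
$N=\Aut(\str P)$. The typesets of $\str P$ over $C$ are typesets of $\str K$
over $A\cup C$, so $\str P$ is hereditarily primitive. By
Lemma~\ref{lem:path}\ref{gen}, the groups $N_C$ and $N_D$ generate
$N_{C\cap D}$ for all finite $C,D\subseteq P$. Hence, for every open subgroup
$V$ of $N$, there is a least finite $C$ with $N_C\leq V$. The group $V$ fixes
this $C$ setwise, so $N_C$ has finite index in $V$. Thus Theorem~\ref{thm:jt}
applies to $\str P$.

Given a colouring $\chi\in I^P$ with $I$ finite, Theorem~\ref{thm:kr} provides
a $G_A$-invariant, hence $N$-invariant, probability measure on its orbit
closure. We may take this measure extreme. It is then a product measure
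$\mu^P$, so its support contains a constant colouring, say with value $i$. This
means that $\chi^{-1}(i)$ has the same age as $P$.

\smallskip
Now assume (R). By Theorem~\ref{thm:kpt}, all typesets are infinite. Take the
order $<$ from that theorem and put $H=\Aut(\str K,<)$. We repeatedly use that,
for finite $C$, a finite set disjoint from $C$ can be moved by $G_C$ into any
prescribed order and any prescribed position relative to $C$. Fix a finite set
$A$. For a typeset $P$ over $A$, let $P^+$ be the set of its vertices above
$A$. This is an $H_A$-orbit with the same age as $P$. The $H_A$-orbit closure
of a finite colouring of $P^+$ has a fixed point, which must be a constant
colouring. So $P$ is age indivisible.

Next we show that every $G_A$-orbit $E$ of pairs of distinct vertices of $P$ is
strongly connected as a digraph on $P$. This implies primitivity. Reachability
along $E$ is a $G_A$-invariant quasi-order. As $\str K$ is order-free, it is an
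equivalence $\sim$. Its classes are not singletons, so they are infinite.
Suppose that there are at least two classes. By Theorem~\ref{thm:kpt}, there is
an $H_A$-invariant linear order on $P/{\sim}$. By the pigeonhole principle,
there are disjoint pairs $(x,x')$ and $(y,y')$ in one $G_A$-orbit $E'$ with
$x\sim y\not\sim x'\sim y'$. Move them above $A$ so that $x<x'$ and $y'<y$.
They now represent both $H_A$-orbits into which $E'$ splits on $P^+$. So the
order on $P/{\sim}$ compares all pairs of $E'$ in $P^+$ in the same way. Any
directed cycle of $E'$ could be moved into $P^+$, so $E'$ is acyclic. Its
transitive closure is a $G_A$-invariant strict partial order, a contradiction.

Finally, suppose that local regularity fails for $A$ and $F$. Let $U$ be the
union of the sets $P^+$, where $P$ ranges over the typesets over $A$ that meet
$F$. Every nonempty finite $W\subseteq U$ has a vertex that is not served in
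$W$. By removing such vertices one at a time and using compactness, we obtain a
linear order $\prec$ on $U$ such that no $w$ is served in
$\{y\in U:w\preceq y\}$. These orders form a compact $H_A$-invariant space, so
we may take $\prec$ to be $H_A$-invariant. One of the finitely many sets $P^+$
is coinitial in $(U,\prec)$.

On this $P^+$, the order $\prec$ is $<$ or its reverse. Indeed, fix an orbit
$E$ as above. The order $\prec$ compares all $<$-increasing pairs of $E$ in
$P^+$ in the same way. Any $x<y$ in $P^+$ are joined by a directed $E$-path,
whose inner vertices can be moved so that the path is $<$-increasing.

Suppose that $\prec$ agrees with $<$ on $P^+$, and fix $w\in P^+$. We claim
that $w\prec y$ for every $y\in U$ with $w<y$. Choose $z\in P^+$ with
$z\prec y$. If $w\leq z$, we are done. Otherwise $z<w<y$, and $H_{A\cup\{y\}}$
moves $z$ to some $z'$ with $w<z'<y$. Then $w\prec z'\prec y$, as claimed. For
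every $x\in F\cap P$, some element of $G_A$ sends $x$ to $w$ and the rest of
$F$ above $w$. So $w$ is served in $\{y\in U:w\preceq y\}$, a contradiction. If
$\prec$ reverses $<$ on $P^+$, the same argument gives $w\prec y$ for all
$y\in U$ with $y<w$, and we place the rest of $F$ between $A$ and $w$ instead.
\end{proof}

\end{document}
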